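# A short proof of asymptotic equivalence for regression under fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt-Hieber (2014) proved that regression with fractional Gaussian noise of Hurst index $H>1/4$ is asymptotically equivalent to observing the integrated signal in fractional Brownian motion. We give a short proof by elementary Fourier analysis: smooth the data with one explicit linear operator, then add independent noise. The proof covers every $H\in(0,1)$ and ordinary Sobolev balls of smoothness $\alpha>\max(1/2,1-H)$, without boundary or symmetry conditions. This settles the open case $H\le 1/4$. We also show that $\alpha>1-H$ is necessary, which corrects the threshold printed in the original paper for $1/4<H<1/2$.

## 1. Introduction

Let $B$ be a fractional Brownian motion with Hurst index $H\in(0,1)$. Then $N_j=n^H(B_{j/n}-B_{(j-1)/n})$ is fractional Gaussian noise. Let $P_f$ and $Q_f$ be the laws of
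$$
Y_j=f(j/n)+N_j\quad(1\le j\le n)
\qquad\text{and}\qquad
X_t=\int_0^tf+n^{H-1}B_t\quad(0\le t\le1).
$$
Write $d(P,Q)=\sup_E|P(E)-Q(E)|$. The Le Cam distance over a class $\Theta$ is
$$
\Delta_n(\Theta)=\max\Big\{\inf_M\sup_{f\in\Theta}d(MP_f,Q_f),\ \inf_M\sup_{f\in\Theta}d(MQ_f,P_f)\Big\},
$$
where $M$ ranges over Markov kernels. Asymptotic equivalence means $\Delta_n(\Theta)\to0$.

For functions on $\mathbb R$ put
$$
\hat v(\lambda)=\int e^{-i\lambda t}v(t)\,dt,\qquad
|v|_s^2=\int|\hat v(\lambda)|^2|\lambda|^{2s}d\lambda,\qquad
\|v\|_s=|v|_0+|v|_s .
$$
For $\alpha>1/2$ and $R>0$ we consider three classes of functions on $[0,1]$.

* The Sobolev ball $W(\alpha,R)$ consists of the restrictions of continuous real functions supported in $[-1,2]$ with $\|f\|_\alpha\le R$. By extension and cutoff, every bounded subset of the usual space $W^{\alpha,2}(0,1)$ lies in such a ball.
* Let $\omega_1<\omega_2<\cdots$ be the positive zeros of the Bessel function $J_{1-H}$, and put $\omega_0=0$, $\omega_{-k}=-\omega_k$. Define
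$$
\Theta_H(\alpha,R)=\Big\{\sum_{k\in\mathbb Z}\theta_ke^{2i\omega_kt}:\ \theta_{-k}=\overline{\theta_k},\ \sum_k(1+|k|)^{2\alpha}|\theta_k|^2\le R^2\Big\}.
$$
* $\Theta_H^{\rm sym}(\alpha,R)$ consists of those $f\in\Theta_H(\alpha,R)$ with $f(t)=-f(1-t)$.

### Previous results

The case $H=1/2$ goes back to Brown and Low [3]. The main result of Schmidt-Hieber [7, Theorems 4 and 5] states asymptotic equivalence

* over $\Theta_H(\alpha,R)$, if $1/2\le H<1$ and $\alpha>1/2$;
* over $\Theta_H^{\rm sym}(\alpha,R)$, if $1/4<H<1/2$ and $\alpha>\alpha_*:=\frac{1-H}{H+1/2}+H-\frac12$.

Lemma 6 of [7] gives non-equivalence for $\alpha=1/2$ and for $\alpha<1-H$. The case $H\le1/4$ is left open there, and equivalence is conjectured to fail for small $H$. Dette and Kroll [4] adapted the method to Gauss–Markov noise. I know of no other proof for fractional noise.

### The result

**Theorem.** *Let $H\in(0,1)$ and $\alpha_0=\max(1/2,1-H)$. Let $\Theta$ be any of $W(\alpha,R)$, $\Theta_H(\alpha,R)$, $\Theta_H^{\rm sym}(\alpha,R)$.*

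*(a) If $\alpha>\alpha_0$, then $\Delta_n(\Theta)\to0$. If also $\alpha<1$, then $\Delta_n(\Theta)\le C(H,\alpha)\,R\,n^{\alpha_0-\alpha}$.*

*(b) If $1/2<\alpha\le1-H$, then $\liminf_n\Delta_n(\Theta)>0$.*

The printed threshold $\alpha_*$ needs a correction. For $1/4<H<1/2$ we have $\alpha_*>1/2$, but
$$
(1-H)-\alpha_*=\frac{(1-2H)(4H-1)}{2(2H+1)}>0 .
$$
So Theorem 5 of [7], read literally, conflicts with Lemma 6 of the same paper, for instance at $H=1/3$, $\alpha=0.65$. Part (b) shows that its assertion is false for $\alpha_*<\alpha\le1-H$. Part (a) proves every other case of Theorems 4 and 5 of [7]. It also removes the symmetry condition, gives a rate, and disproves the conjecture for small $H$.

### The method

The proof in [7] interpolates the data by conditional expectation. This leads to an approximation problem in the reproducing kernel Hilbert space of $B$ on $[0,1]$. Its solution uses the Dzhaparidze–van Zanten sampling theorem, Kadec's $1/4$-theorem, an explicit biorthogonal system and estimates for Bessel functions, and is completed in a supplement.

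We avoid that approximation problem by not interpolating. We smooth the data until the covariance of the noise lies below that of $n^{H-1}B$, and then add the missing noise. Discretization inflates the variance at frequency $\xi$ by at most a factor $1+K|\xi|/n$. Moving averages, mixed over a Cauchy distribution of bandwidths, reduce it by at least the same factor. The heuristic obstructions in [7, Section 4.3] concern the interpolating kernel and do not apply to this one.

Several ingredients are borrowed. The step-function approximation is from [3]. Dominating a covariance and adding independent noise is used for white noise by Reiß [5] and by Bibinger, Hautsch, Malec and Reiß [1, Appendix A]. The periodization in Lemma 2 is standard in approximation theory; see [2]. Dilating before mollifying, so as to stay inside a domain, is a classical device for Sobolev spaces.

Sections 2 and 3 contain the whole proof of (a). Section 4 proves (b). Section 5 recovers the abstract criterion of [7]. No result of [7] is used.

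## 2. Three elementary lemmas

Constants in $\lesssim$ depend only on $H$ and $\alpha$. Put
$$
\gamma=\tfrac12-H,\qquad r=\max(0,-\gamma),\qquad\text{so that}\quad 1-H+r=\alpha_0 .
$$
We use the spectral representation of $B$ [6, Section 7.2]: there is $c_H>0$ such that
$$
\operatorname{Var}\int g\,dB=c_H|g|_\gamma^2\qquad\text{for every step function $g$ supported in }[0,1]. \tag{1}
$$

**Lemma 1.** *For real $v,w\in L^2(\mathbb R)$, we have $d(Q_v,Q_w)\lesssim n^{1-H}\|v-w\|_r$.*

*Proof.* Let $g$ be a step function supported in $[0,1]$. We claim that
$$
\Big|\int g\,(v-w)\Big|\lesssim|g|_\gamma\,|v-w|_r. \tag{2}
$$
If $\gamma\le0$, this follows from Plancherel and Cauchy–Schwarz. If $\gamma>0$, note that $|\hat g|^2\le\int g^2=|g|_0^2/2\pi$. Splitting the frequencies at $|\lambda|=1$ gives $|g|_0^2\le|g|_0^2/\pi+|g|_\gamma^2$. Hence $|g|_0\lesssim|g|_\gamma$, and (2) follows again.

The distance between $\mathcal N(\mu,\Sigma)$ and $\mathcal N(\mu',\Sigma)$ is at most $\sup_{a\ne0}|a^\top(\mu-\mu')|/(a^\top\Sigma a)^{1/2}$. So (1) and (2) give the bound for all finite-dimensional marginals, with one constant. The cylinder sets form an algebra generating the Borel sets of $C[0,1]$, so the bound holds for the full laws. ∎

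Let $I_j=((j-1)/n,j/n]$ for $j\in\mathbb Z$. Define sampling and averaging by
$$
Sv=\sum_jv(j/n)\mathbf 1_{I_j},\qquad Av=\sum_j\Big(n\int_{I_j}v\Big)\mathbf 1_{I_j}.
$$

**Lemma 2.** *(i) If $f$ is continuous with compact support and $1/2<\alpha<1$, then*
$$\|Sf-f\|_r\lesssim n^{r-\alpha}\|f\|_\alpha.$$

*(ii) There is $K=K(H)>0$ such that every compactly supported $u\in L^2(\mathbb R)$ satisfies*
$$
|Au|_\gamma^2\le|u|_\gamma^2+\frac Kn\,|u|_{\gamma+1/2}^2 .
$$

*Proof.* For (i) we prove $|Sf-f|_s\lesssim n^{s-\alpha}|f|_\alpha$ for $s\in\{0,r\}$. Since $|v(\cdot/n)|_s=n^{1/2-s}|v|_s$, it suffices to prove this and (ii) for $n=1$.

Let $b(\xi)=\int_0^1e^{i\xi x}dx$. For $0<|\lambda|\le\pi$ write $\lambda_k=\lambda+2\pi k$. Then
$$|b(\lambda)-1|\le|\lambda|,\qquad |b(\lambda_k)|\le|\lambda|/|\lambda_k|,\qquad |\lambda_k|\ge\pi|k|.$$
If $v$ is continuous and compactly supported with $\hat v\in L^1$, Poisson summation gives, for almost every $\lambda$,
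$$
\widehat{Sv}(\lambda_k)=b(\lambda_k)\sum_jv(j)e^{-ij\lambda}=b(\lambda_k)\sum_l\hat v(\lambda_l). \tag{3}
$$

(i) We may assume $|f|_\alpha<\infty$, so that $\hat f\in L^1$. Put $m(\lambda)^2=\sum_k|\lambda_k|^{2\alpha}|\hat f(\lambda_k)|^2$. Since $\alpha<1$, we have $|\lambda\hat f(\lambda)|\lesssim m(\lambda)$. Since $\alpha>1/2$, Cauchy–Schwarz gives $\sum_{l\ne0}|\hat f(\lambda_l)|\lesssim m(\lambda)$. By (3), the error $w=Sf-f$ therefore satisfies
$$
|\hat w(\lambda)|\lesssim m(\lambda),\qquad
|\hat w(\lambda_k)|\lesssim\frac{m(\lambda)}{|k|}+|\hat f(\lambda_k)|\quad(k\ne0).
$$
As $0\le s<1/2$, it follows that $\sum_k|\lambda_k|^{2s}|\hat w(\lambda_k)|^2\lesssim m(\lambda)^2$. Integrate over $[-\pi,\pi]$.

(ii) For $|s|<1/2$, separating the term $k=0$ gives
$$
\rho_s(\lambda):=\sum_k|b(\lambda_k)|^2|\lambda_k|^{2s}\le|\lambda|^{2s}+C_s\lambda^2\le|\lambda|^{2s}(1+C_s'|\lambda|). \tag{4}
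$$
Hence $\rho_\gamma(\lambda)\rho_{-\gamma}(\lambda)\le1+K|\lambda|\le1+K|\lambda_k|$ for some $K>0$ and all $k$.

Now $Au=Sv$ with $v=u*\mathbf 1_{[0,1]}$, and $\hat v=\hat u\,\overline b\in L^1$. By (3) and Cauchy–Schwarz,
$$
|Au|_\gamma^2=\int_{-\pi}^{\pi}\rho_\gamma\,\Big|\sum_k\hat u(\lambda_k)\overline{b(\lambda_k)}\Big|^2d\lambda
\le\int_{-\pi}^{\pi}\rho_\gamma\,\rho_{-\gamma}\sum_k|\hat u(\lambda_k)|^2|\lambda_k|^{2\gamma}d\lambda .
$$
The right side is at most $|u|_\gamma^2+K|u|_{\gamma+1/2}^2$. ∎

Bessel zeros enter only through the definition of $\Theta_H$. All we need is McMahon's classical formula [8, Section 15.53]:
$$
\omega_k=\pi\big(k+\tfrac{1-2H}4\big)+O(1/k),\qquad k\ge1. \tag{5}
$$

**Lemma 3.** *For $\alpha>1/2$, we have $\Theta_H(\alpha,R)\subset W(\alpha,CR)$ with $C=C(H,\alpha)$.*

*Proof.* The series defining $f\in\Theta_H(\alpha,R)$ converges uniformly on $\mathbb R$. Fix a smooth real $\chi$ supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Then $\widehat{\chi f}(\xi)=\sum_k\theta_k\hat\chi(\xi-2\omega_k)$.

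The function $\hat\chi$ decays faster than any power, $2\omega_k=2\pi k+O(1)$, and $1+|\xi|\lesssim(1+|k|)(1+|\xi-2\pi k|)$. Therefore
$$
(1+|\xi|)^{2\alpha}|\widehat{\chi f}(\xi)|^2
\lesssim\Big(\sum_k\frac{(1+|k|)^\alpha|\theta_k|}{(1+|\xi-2\pi k|)^2}\Big)^2
\lesssim\sum_k\frac{(1+|k|)^{2\alpha}|\theta_k|^2}{(1+|\xi-2\pi k|)^2}.
$$
Integrating gives $\|\chi f\|_\alpha\lesssim R$. ∎

## 3. Proof of equivalence

We have $W(\alpha,R)\subset W(\alpha',2R)$ for $1/2<\alpha'<\alpha$. By this and Lemma 3, it suffices to treat $\Theta=W(\alpha,R)$ with $\alpha_0<\alpha<1$. So let $f$ be continuous and supported in $[-1,2]$, with $\|f\|_\alpha\le R$.

### Step 1. From the path to the sample

Let $DX=(n(X_{j/n}-X_{(j-1)/n}))_{j=1}^n$. This map sends $Q_{Sf}$ exactly to $P_f$. By Lemmas 1 and 2(i),
$$
d(DQ_f,P_f)\le d(Q_f,Q_{Sf})\lesssim Rn^{\alpha_0-\alpha}.
$$
The remaining steps construct the kernel in the other direction.

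### Step 2. The smoother

The function $|b(\xi)|^2=4\xi^{-2}\sin^2(\xi/2)$ equals $1-\xi^2/12+O(\xi^4)$ near zero. It is less than $1$ for $\xi\ne0$, and at most $4/\xi^2$. So there is an absolute constant $c>0$ with $|b(\xi)|^2\le(1+c^2\xi^2)^{-1}$ for all $\xi$.

With $K$ from Lemma 2, let $\nu$ be the half-Cauchy distribution
$$
\nu(dh)=\frac2\pi\,\frac{\delta\,dh}{\delta^2+h^2}\quad(h>0),\qquad\delta=\frac K{cn}.
$$
Partial fractions give $\int(1+a^2h^2)^{-1}\nu(dh)=(1+\delta|a|)^{-1}$. Hence
$$
\int|b(h\xi)|^2\,\nu(dh)\le\frac1{1+K|\xi|/n}. \tag{6}
$$
Define the deterministic linear operators
$$
T_hv(t)=\frac1{(1+h)^2}\int_0^1v\Big(\frac{t+hx}{1+h}\Big)dx,\qquad T=\int T_h\,\nu(dh).
$$
The argument of $v$ is a convex combination of $t$ and $x$. So the restriction of $Tv$ to $[0,1]$ depends only on the restriction of $v$ to $[0,1]$. By scaling and Minkowski's inequality, $T_h$ and $T$ are contractions for each $|\cdot|_s$ with $s\ge0$.

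For $y\in\mathbb R^n$ put $\bar y=\sum_{j=1}^ny_j\mathbf 1_{I_j}$. The smoothed and integrated data are
$$
\int_0^tT\bar Y=\int_0^tTSf+V_t,\qquad V_t=\int_0^tT\bar N\qquad(0\le t\le1). \tag{7}
$$
Here $V$ is a continuous centred Gaussian process that does not depend on $f$.

### Step 3. The smoothed noise is dominated

We show that every step function $g$ supported in $[0,1]$ satisfies
$$
\operatorname{Var}\int g\,dV\le\operatorname{Var}\Big(n^{H-1}\int g\,dB\Big). \tag{8}
$$
Put
$$g_h(t)=\frac1{1+h}\int_0^1g\big((1+h)t-hx\big)\,dx.$$
This function is also supported in $[0,1]$. A change of variables gives
$$
\int g\,T_h\bar N=\int g_h\bar N=n^{H-1}\int Ag_h\,dB .
$$
Moreover $|\hat g_h((1+h)\xi)|=(1+h)^{-2}|\hat g(\xi)|\,|b(h\xi)|$, so
$$
|g_h|_s^2=(1+h)^{2s-3}\int|\hat g(\xi)|^2|b(h\xi)|^2|\xi|^{2s}d\xi .
$$
The prefactor is at most $1$ for $s=\gamma$ and for $s=\gamma+1/2$. Lemma 2(ii) therefore yields
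$$
|Ag_h|_\gamma^2\le\int|\hat g(\xi)|^2|\xi|^{2\gamma}\,|b(h\xi)|^2\Big(1+\frac{K|\xi|}n\Big)d\xi .
$$
By Jensen's inequality, (1) and (6),
$$
\operatorname{Var}\int g\,dV\le n^{2H-2}c_H\int|Ag_h|_\gamma^2\,\nu(dh)\le n^{2H-2}c_H|g|_\gamma^2 .
$$
This is (8).

### Step 4. The bias is small

We claim that
$$
\|T_hf-f\|_r\lesssim Rh^{\alpha-r}\qquad(h>0). \tag{9}
$$
For $h\ge1$ this holds because $T_h$ is a contraction.

Let $h<1$. Both $f$ and $T_hf$ vanish outside $[-3,4]$. For $t\in[-3,4]$, substitute $y=(t+hx)/(1+h)-t$ in the definition of $T_hf(t)$. Then $|y|\le4h$ and $dx/dy\le2/h$. Jensen's inequality gives
$$
\big|(1+h)^2T_hf-f\big|_0^2\le\frac2h\int_{-4h}^{4h}|f(\cdot+y)-f|_0^2\,dy\lesssim R^2h^{2\alpha},
$$
where the last step uses $|e^{i\xi y}-1|\le2|\xi y|^\alpha$. Since $(1+h)^2-1\le3h$, we obtain $|T_hf-f|_0\lesssim Rh^\alpha$. Also $|T_hf-f|_\alpha\le2R$. Hölder's inequality $|w|_r\le|w|_0^{1-r/\alpha}|w|_\alpha^{r/\alpha}$ now proves (9).

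Because $0<\alpha-r<1$, we have $\int h^{\alpha-r}\nu(dh)\lesssim n^{r-\alpha}$. With (9) and Lemma 2(i), this gives
$$
\|TSf-f\|_r\le\|Sf-f\|_r+\|Tf-f\|_r\lesssim Rn^{r-\alpha}. \tag{10}
$$

### Step 5. Add the missing noise

By (8), the covariance function of $n^{H-1}B$ minus that of $V$ is positive semidefinite. Let $Z$ be a centred Gaussian process with this covariance, independent of the data. Since $\operatorname{Var}(Z_t-Z_s)\le|t-s|^{2H}$, Kolmogorov's criterion lets us take $Z$ continuous. Then $V+Z$ has the law of $n^{H-1}B$.

Let $M$ be the Markov kernel that sends $y\in\mathbb R^n$ to the law of
$$
t\mapsto\int_0^tT\bar y+Z_t .
$$
It depends only on $n$ and $H$. By (7), $MP_f=Q_{TSf}$ exactly. Lemma 1 and (10) give
$$
d(MP_f,Q_f)\lesssim n^{1-H}\,Rn^{r-\alpha}=Rn^{\alpha_0-\alpha}.
$$
Together with Step 1, this proves part (a). ∎

## 4. The condition $\alpha>1-H$ is necessary

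We use a pair of aliased frequencies, as in the proof of [7, Lemma 6]. Keeping the lower frequency fixed also covers the endpoint $\alpha=1-H$.

Let $1/2<\alpha\le1-H$, so that $r=0$. By Lemma 3 it suffices to treat $\Theta=\Theta_H^{\rm sym}(\alpha,R)$ for every $R>0$. Fix $k$ with $\omega_k\ge\pi$, to be chosen below. Take $n\ge k$ so large that $\omega_{k+2n}\ge2\omega_k$. Put
$$
\psi_l(t)=\sin(\omega_l(2t-1)),\qquad\tau=\min(1,R/4),\qquad f=\tau n^{H-1}(\psi_k-\psi_{k+2n}).
$$
Then $f(t)=-f(1-t)$. The weighted sum of its squared coefficients is at most $\tau^2n^{2H-2}(4n)^{2\alpha}\le R^2$. So $f\in\Theta$, and clearly $0\in\Theta$. The positive constants $c_1,C_1$ below depend only on $H$.

*The sample.* By (5), $\omega_{k+2n}-\omega_k=2\pi n+O(1/k)$. Hence $|f(j/n)|\lesssim\tau n^{H-1}/k$ for $1\le j\le n$. We have $P_f=DQ_v$ with $v=\sum_{j=1}^nf(j/n)\mathbf 1_{I_j}$, so Lemma 1 gives
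$$d(P_f,P_0)\le C_1\tau/k.$$

*The path.* Let $J=[\frac12,\frac12+\frac\pi{2\omega_k}]\subset[0,1]$. Then $\int_J\psi_k=1/\omega_k$ and $|\int_J\psi_{k+2n}|\le1/\omega_{k+2n}$. So the increment of $X$ over $J$ has mean at least $\tau n^{H-1}/(2\omega_k)$ under $Q_f$, and mean zero under $Q_0$. Under both laws it is Gaussian with standard deviation $n^{H-1}(\pi/(2\omega_k))^H$. Therefore
$$d(Q_f,Q_0)\ge c_1\tau k^{H-1}.$$

Markov kernels contract $d$, so the triangle inequality gives
$$
2\Delta_n(\Theta)\ge d(Q_f,Q_0)-d(P_f,P_0)\ge\frac\tau k\,(c_1k^H-C_1).
$$
Choose $k$ with $c_1k^H>C_1$. The right side is then positive and independent of $n$. This proves part (b). ∎

## 5. The abstract criterion

The original proof passes through the following criterion [7, Theorem 1]. We did not need it, but it also follows quickly from the estimates above. Let $\mathbb H$ be the reproducing kernel Hilbert space of $\kappa(s,t)=\mathbb E B_sB_t$ on $[0,1]$. Put $F_f=\int_0^\cdot f$ and $\eta_j=n\int_{I_j}f-f(j/n)$.

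**Proposition.** *Let $H\in(0,1)$. Suppose that, uniformly over $f$ in a class $\Theta$,*
$$
\max(1,n^{1-2H})\sum_{j=1}^n\eta_j^2\to0
\qquad\text{and}\qquad
n^{1-H}\min_{a\in\mathbb R^n}\Big\|F_f-\sum_{j=1}^na_j\kappa(\cdot,j/n)\Big\|_{\mathbb H}\to0 .
$$
*Then $\Delta_n(\Theta)\to0$.*

*Proof.* Let $G_f=\sum_ja_j\kappa(\cdot,j/n)$ attain the minimum, and let $Q_f'$ be the law of $G_f+n^{H-1}B$. By the Cameron–Martin theorem, $d(Q_f,Q_f')\le n^{1-H}\|F_f-G_f\|_{\mathbb H}\to0$, and $dQ_f'/dQ_0$ is proportional to $\exp(n^{2-2H}\sum_ja_jX_{j/n})$. So $DX$ is sufficient for the family $(Q_f')$. It follows that the experiments $(Q_f)$ and $(DQ_f)$ are asymptotically equivalent.

It remains to compare $DQ_f=DQ_{Af}$ with $P_f=DQ_{Sf}$. On $(0,1]$ we have $Af-Sf=v:=\sum_{j=1}^n\eta_j\mathbf 1_{I_j}$. For $s\in\{0,r\}$, the function $\rho_s$ is bounded by (4), so
$$
|v|_s^2=n^{2s-1}\int_{-\pi}^\pi\rho_s(\lambda)\Big|\sum_j\eta_je^{-ij\lambda}\Big|^2d\lambda\lesssim n^{2s-1}\sum_j\eta_j^2 .
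$$
Lemma 1 gives $d(DQ_f,P_f)^2\lesssim\max(1,n^{1-2H})\sum_j\eta_j^2\to0$. ∎
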